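\documentclass{amsart}

\usepackage{amsmath,amssymb,euscript}
\usepackage[margin=1.4in]{geometry}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\Wrap}{\EuScript W}
\newcommand{\Path}{\EuScript P}
\newcommand{\TQ}{T^{*}Q}
\newcommand{\Tq}{T^{*}_{q}Q}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\inp}{\mathrm{input}}
\newcommand{\out}{\mathrm{output}}
\def\co{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Generation by a cotangent fibre]{Generation by a cotangent fibre via a filtration by primitives}
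\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Abouzaid's theorem that a fibre generates the wrapped Fukaya category of the cotangent bundle of a closed manifold, whose triangulated closure therefore consists of twisted complexes over chains on the based loop space. Near the zero section, a Lagrangian can be arranged to be a union of fibres, and we filter Floer complexes by the values of its primitive on these fibres. This reduces the theorem to the earlier computation of the wrapped Floer cohomology of one fibre.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Q$ be a closed connected smooth manifold, and let $\Wrap$ be the wrapped Fukaya category of $\TQ$ whose background class $b$ is the pullback of $w_2(Q)$. As in \cite{fibre, loops}, it is graded, has integer coefficients, and is defined using a quadratic Hamiltonian. Our purpose is to give a short proof of the main result of \cite{fibre}:

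\begin{thm}[Abouzaid] \label{thm:main}
For every $q \in Q$, the fibre $\Tq$ generates $\Wrap$: each object is isomorphic to an iterated cone of shifts of $\Tq$. The triangulated closure $\Tw \Wrap$ is quasi-equivalent to the category of twisted complexes over $C_{-*}(\Omega_q Q)$.
\end{thm}

\begin{rem}
The original proof first obtains split-generation from the criterion of \cite{criterion}. To do so, it compares symplectic cohomology with the homology of the free loop space, builds a version of Goodwillie's map, and relates both to Hochschild homology through moduli spaces of annuli. None of these steps occurs below. Nor shall we need the orientation of $Q$ which is assumed there.
\end{rem}

\begin{rem}
Generation is also a special case of generation by cocores in Weinstein manifolds. Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite{CDGG} prove this using immersed Floer theory and a surgery formula. Ganatra, Pardon and Shende \cite{GPS} use partially wrapped categories, a K\"unneth embedding, and an exact triangle for wrapping through a stop. Our argument is specific to cotangent bundles, and requires none of these tools.
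\end{rem}

We start from a result which predates Theorem \ref{thm:main}, and which is also an input to its original proof. Let $\Path$ be the differential graded category whose objects are the points of $Q$, and whose morphisms from $x$ to $y$ are the normalised cubical chains $C_{-*}(\Omega(x,y))$ on the space of Moore paths.

\begin{thm}[{\cite[Theorem 1.1 and Section 4]{loops}}] \label{thm:loops}
On a finite collection of objects of $\Wrap$ which are transverse to $Q$ and have non-degenerate chords, moduli spaces of half-discs define an $A_\infty$ functor $\cF$ with values in $\Tw \Path$. It takes a fibre $T^*_xQ$ to the point $x$, up to shift, and induces an $A_\infty$ quasi-isomorphism
\[
CW^*_b(T^*_xQ, T^*_xQ) \to C_{-*}(\Omega_x Q).
\]
\end{thm}

The functor extends a construction of Barraud and Cornea \cite{BC}, and the last assertion rests on the isomorphism of Abbondandolo and Schwarz \cite{AbS}. That assertion concerns the endomorphisms of a fibre only. Our task is to pass from it to arbitrary Lagrangians:

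\begin{prop} \label{prop:faithful}
Given finitely many objects of $\Wrap$, one can move those which are not fibres by Hamiltonian isotopies, and choose the auxiliary data, so that $\cF$ is cohomologically full and faithful on the resulting collection.
\end{prop}

Apart from Theorem \ref{thm:loops}, we assume only the foundations of the theory. These are the analysis of moduli spaces of strips and half-discs as in \cite{loops}, and the usual invariance properties: $\Wrap$ is independent of auxiliary data up to quasi-equivalence, and a Hamiltonian isotopy which is linear at infinity preserves the isomorphism class of an object.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given an object $L$, apply Proposition \ref{prop:faithful} to $L$ and $\Tq$. The functor $\cF$ extends to twisted complexes on these two objects \cite[Section 3]{seidel}. The extension preserves cones, and is cohomologically full and faithful by the five lemma. Hence the essential image of the iterated cones of shifts of $\Tq$ is a triangulated subcategory of $H^0(\Tw \Path)$ containing $q$. Since $Q$ is connected, all objects of $\Path$ are isomorphic, so this subcategory is the whole of $H^0(\Tw\Path)$. In particular, $\cF(L) \cong \cF(E)$ for one such iterated cone $E$, and full faithfulness gives $L \cong E$.

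Thus $\Tq$ generates, and $\Tw\Wrap$ is quasi-equivalent to the category of twisted complexes over $CW^*_b(\Tq,\Tq)$. Theorem \ref{thm:loops} identifies this algebra with $C_{-*}(\Omega_qQ)$.
\end{proof}

Proposition \ref{prop:faithful} is a statement about the linear term of $\cF$, so its proof involves only curves with a single input. We arrange that each Lagrangian is a union of fibres in a disc bundle $U$ around the zero section. Its primitive is then constant on each of these fibres. By Stokes' theorem, a curve with ends in $U$ either stays in $U$, where it sees just one pair of fibres, or strictly increases the difference between the two primitives. Replacing the Hamiltonian by larger and larger multiples of itself disposes of the chords outside $U$. The cone of the linear term of $\cF$ is therefore quasi-isomorphic to a finite iterated extension of the corresponding cones for pairs of fibres, and these are acyclic.

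\begin{rem}
The picture behind the proof is due to Fukaya, Seidel and Smith. They conjectured generation \cite[Conjecture 3.6]{FSS}, and suggested in the introduction of the same paper that dilating a Lagrangian towards a union of fibres and filtering by energy should yield a spectral sequence. Action filtrations of a related kind appear in \cite{CDGG}, and in the treatment of cobordisms attached at infinity in \cite{GPS}. Gao \cite{gao} studies restriction to a subdomain when the primitive is only locally constant along its boundary. Our Lemma \ref{lem:escape} is the integrated maximum principle of Abouzaid and Seidel \cite[Lemma 7.2]{AS} with the Lagrangian boundary term retained, and discarding the outer chords by their action goes back to Viterbo \cite{viterbo}. What we add is the application of these ideas to the cone of $\cF$, for which the maps between different graded pieces never have to be identified.
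\end{rem}

\section{Strips and half-discs}

\subsection{Straightening near the zero section} \label{sec:setup}

Let $\lambda = p\,dq$ and $\omega = d\lambda$. An object of $\Wrap$ is a properly embedded exact Lagrangian $L$ on which $\lambda$ vanishes outside a compact set, together with a brane structure, that is, a grading and a $Pin$ structure relative to $b$. We fix a primitive $f_L$ of $\lambda|_L$. It is locally constant at infinity, and hence bounded.

\begin{lem} \label{lem:straight}
After a compactly supported Hamiltonian isotopy, $L$ agrees near $Q$ with a finite union of fibres.
\end{lem}

\begin{proof}
First make $L$ transverse to $Q$. In cotangent coordinates centred at one of the finitely many intersection points, $L$ is a graph $q = \nabla g(p)$ with $g(p) = O(|p|^2)$. Let $\chi$ be a compactly supported function equal to $1$ near the origin, and set
\[
g_t(p) = \big(1 - t\chi(p/\eta)\big)\,g(p), \qquad t \in [0,1].
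\]
On the support of $\chi(p/\eta)$ we have $\nabla g_t = O(\eta)$. For small $\eta$, the graphs of $\nabla g_t$ therefore define a compactly supported exact isotopy of embedded Lagrangians, which creates no new intersections with $Q$. Such an isotopy is Hamiltonian, and the final graph is $q=0$ near the origin.
\end{proof}

Apply Lemma \ref{lem:straight} to the objects in Proposition \ref{prop:faithful} which are not fibres. For each such $L$ and each $x \in L \cap Q$, add to the collection the fibre $D_x = T^*_xQ$, with the brane structure and the constant primitive which agree with those of $L$ near $x$. If $L$ is itself a fibre, we put $D_x = L$. The dependence of $D_x$ on $L$ will be clear from the context.

Given a metric on $Q$, put $r = |p|$ and $H = r^2$, and define $X$ by $\omega(\cdot, X) = dH$. Then
\begin{equation} \label{eq:X}
\lambda(X) = 2r^2, \qquad dr(X) = 0.
\end{equation}
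For an integer $k \geq 1$, a \emph{$k$-chord} from $K$ to $L$ is a path $z \co [0,1] \to \TQ$ with $\dot z = kX$, $z(0) \in K$ and $z(1) \in L$. The function $r$ is constant along $z$, and we call its value the \emph{radius} $r(z)$.

We take the metric generic, so that closed geodesics and chords between our fibres are non-degenerate, and scale it so that $\lambda$ vanishes on all our Lagrangians where $r \geq 1$. Choose $0<\epsilon < 1/2$ so that
\begin{equation} \label{eq:straight}
L \cap \{ r \leq 2\epsilon \} = \bigcup_{x \in L \cap Q} D_x \cap \{ r \leq 2 \epsilon \}
\end{equation}
for each $L$. Excluding countably many values of $\epsilon$, we may assume that no $k$-chord has radius $\epsilon$ for any $k$. We write
\[
U = \{ r \leq \epsilon \}.
\]
Finally, as in \cite[Section 3.1]{loops}, a generic Hamiltonian perturbation of the objects which are not fibres makes the remaining $k$-chords non-degenerate for all $k$. These chords have radius greater than $2\epsilon$, so the perturbation can be made in that region, preserving the conditions above.

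\subsection{The moduli spaces} \label{sec:moduli}

Let $K$ and $L$ be members of the collection, possibly equal. We consider finite energy solutions $u \co S \to \TQ$ of
\begin{equation} \label{eq:floer}
J \circ (du - X \otimes \alpha) = (du - X \otimes \alpha) \circ j,
\end{equation}
where $(S,j)$ is a Riemann surface carrying a $1$-form $\alpha$, of one of the following two kinds.

\emph{Strips.} Here $S = \bR \times [0,1]$, with $t=0$ mapped to $K$ and $t=1$ to $L$. The form is $\alpha = w(s)\,dt$, where $w$ is non-increasing and equal to a positive integer near each end. The limit at $s = +\infty$ is the \emph{input}, and the limit at $s=-\infty$ is the \emph{output}.

\emph{Half-discs.} Here $S$ is a disc with three boundary punctures. One of them has a positive strip-like end on which $\alpha = k\,dt$, and along which $u$ converges to a $k$-chord, the \emph{input}. The adjacent boundary segments are mapped to $K$ and $L$, as for a strip. The third segment, called \emph{outgoing}, is mapped to $Q$. Near the other two punctures $\alpha$ vanishes, and $u$ converges to points $x \in K \cap Q$ and $y \in L \cap Q$. The pair $(x,y)$ is the \emph{output}.

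In both cases we require that
\begin{equation} \label{eq:alpha}
d\alpha \leq 0, \quad \text{and $\alpha$ restricts to zero on the segments labelled $K$ and $L$.}
\end{equation}
The compatible almost complex structure $J$ may depend on the point of $S$. We require that
\begin{equation} \label{eq:contact}
\lambda \circ J = dr \quad \text{on $\{r \geq 1\}$ and in a neighbourhood of $\{ r = \epsilon \}$.}
\end{equation}
We use the same data $(\alpha, J)$ for all pairs of objects.

The condition near $r = \epsilon$ is the only addition to the usual setup, and it does not obstruct transversality. For each of our equations, a thin neighbourhood of this hypersurface misses $Q$ and all the asymptotic chords. Every solution therefore has an open part on which the usual perturbations of $J$ are available (for continuation strips, we allow rapidly decaying perturbations on the ends, as in \cite{AS}). Constant solutions at a point of $K \cap L \cap Q$ are automatically regular: they have index zero, and the energy identity for the linearised equation shows that its kernel vanishes. We assume from now on that $J$ is regular for all pairs.

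\subsection{The linear term of the functor} \label{sec:linear}

We recall the part of the construction in \cite{loops} that we need. Rigid strips with $w \equiv k$ define the differential on the Floer complex $CF_k(K,L)$, which is generated by the orientation lines of the $k$-chords. By definition, $CW^*_b(K,L) = CF_1(K,L)$.

The twisted complex $\cF(L)$ has one term for each point of $L \cap Q$. Its connecting morphisms are the chains of paths traced on $Q$ by non-constant holomorphic strips with boundary on $Q$ and $L$. Suppressing degree shifts, the complex of morphisms from $\cF(K)$ to $\cF(L)$ is
\begin{equation} \label{eq:target}
T(K,L) = \bigoplus_{x \in K \cap Q,\ y \in L \cap Q} C_{-*}(\Omega(x,y)).
\end{equation}
Its differential is the sum of the boundary operator and of the compositions with the connecting morphisms. We denote all differentials by $\partial$.

Fix a closed form $\beta$ on the half-disc, as in Section \ref{sec:moduli}, which equals $dt$ on the input end. The half-discs with $\alpha = k\beta$, input $z$ and output $(x,y)$ form a moduli space whose compactification is a manifold with boundary, oriented by the brane data. On a boundary face, either a Floer strip breaks off at the input, or a holomorphic strip breaks off at one of the other two punctures. Fundamental chains for the compactified moduli spaces are chosen by induction on dimension. The only requirement is that the boundary of each chain be the signed sum, over the faces, of the products of the chains already chosen.

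Restriction to the outgoing segment, parametrised by arc length, maps the moduli space to $\Omega(x,y)$. Pushing forward the fundamental chains, with signs depending on the degrees, gives a chain map
\[
\cF_k \co CF_k(K,L) \to T(K,L).
\]
The linear term of $\cF$ is $\cF_1$. The data for the higher terms of $\cF$ are chosen afterwards, and will play no role.

\begin{rem}
In \cite{fibre}, the coordinate $t$ is reparametrised, and $H$ is cut off near the zero section along the outgoing segment. Either convention may be used below. If one cuts off within $\{r < \epsilon/2\}$, the only effect is to add a constant to the energy bound for half-discs.
\end{rem}

\begin{lem} \label{lem:fibres}
If $D$ and $D'$ are fibres, then $\cF_1 \co CF_1(D,D') \to T(D,D')$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
By Theorem \ref{thm:loops}, $\cF$ induces isomorphisms on the cohomological endomorphism rings of $D$ and $D'$, so it preserves their units. The cotangent lift of an isotopy of $Q$ carries $D$ to $D'$, and brane structures on a fibre are unique up to isomorphism and shift. Hence there is an invertible homogeneous class $\gamma \in HW^*_b(D,D')$, and its image $\cF(\gamma)$ is also invertible. Composition with $\gamma$ and $\cF(\gamma)$ identifies the map on cohomology for $(D,D)$ with the one for $(D,D')$.
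\end{proof}

\section{Two applications of Stokes' theorem}

\subsection{Level and action}

\begin{defin}
The \emph{level} and the \emph{action} of a $k$-chord $z$ from $K$ to $L$ are
\[
\ell(z) = f_L(z(1)) - f_K(z(0)), \qquad \cA(z) = \ell(z) - k\, r(z)^2 .
\]
For $x \in K \cap Q$ and $y \in L \cap Q$, we set $\ell(x,y) = \cA(x,y) = f_L(y) - f_K(x)$.
\end{defin}

With the boundary orientation, the segment labelled $K$ runs towards the input, and the segment labelled $L$ runs away from it. Since $\lambda$ vanishes on $Q$, every strip or half-disc satisfies
\begin{equation} \label{eq:level}
\int_{\partial S} u^*\lambda = \ell(\out) - \ell(\inp).
\end{equation}
The same computation applies to a holomorphic strip which breaks off at $x$ or $y$: the change which it makes to the level of the output is the integral of $\lambda$ over its boundary, which is its area. These are the strips that define the connecting morphisms of $\cF(K)$ and $\cF(L)$, so
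\begin{equation} \label{eq:connecting}
\text{composition with a connecting morphism strictly increases $\ell(x,y)$.}
\end{equation}

For a constant $c \geq 0$, consider the $1$-form
\[
\theta_c = u^*\lambda - (H \circ u + c)\,\alpha
\]
on $S$. Equations \eqref{eq:floer} and \eqref{eq:alpha} give
\begin{equation} \label{eq:positive}
d\theta_c = \tfrac12 |du - X \otimes \alpha|^2 \, d\mathrm{vol}_S - (H\circ u + c)\, d\alpha \geq 0.
\end{equation}
The form $\theta_0$ agrees with $u^*\lambda$ on $\partial S$, because $H$ vanishes on $Q$. By \eqref{eq:X}, its integral over a $k$-chord is $kr^2$. Integrating \eqref{eq:positive} over $S$ with $c=0$ thus yields the usual energy inequality
\begin{equation} \label{eq:action}
0 \leq \tfrac12 \int_S |du - X \otimes \alpha|^2 \leq \cA(\out) - \cA(\inp).
\end{equation}

\subsection{Curves which leave a disc bundle}

We now integrate over only the outer part of a curve.

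\begin{lem} \label{lem:escape}
Let $\rho = \epsilon$ or $\rho > 1$, and let $u$ be a strip or half-disc whose input has radius less than $\rho$. If the image of $u$ is not contained in $\{ r \leq \rho \}$, then
\[
\int_{\partial S \cap \{ r \circ u > \rho \}} u^*\lambda > 0.
\]
\end{lem}

\begin{proof}
Near $\{r = \rho\}$, the identity $\lambda \circ J = dr$ holds, and $\lambda$ vanishes on $K$ and $L$. Within this range, choose $\rho'$ with $\rho < \rho' < \sup r \circ u$ which is a regular value of $r \circ u$ and of its restriction to $\partial S$, and which is not the radius of the output. Put
\[
S' = \{ r \circ u \geq \rho' \}, \qquad \Gamma = \{ r \circ u = \rho' \}, \qquad c = (\rho')^2.
\]
The surface $S'$ misses the input end and the outgoing segment. It is compact, except that it may contain the output end of a strip. Since $S$ is connected, the curve $\Gamma$ is non-empty. We orient it as part of the boundary of $S'$.

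Along $\Gamma$ we have $H + c = 2c = \lambda(X)$. Using \eqref{eq:floer}, \eqref{eq:contact} and $dr(X) = 0$, we find that there
\[
\theta_c = \lambda \circ (du - X \otimes \alpha) = -\lambda \circ J \circ (du - X \otimes \alpha) \circ j = - d(r \circ u) \circ j.
\]
If $\xi$ is a positively oriented tangent vector to $\Gamma$, then $j\xi$ points into $S'$, so $d(r \circ u)(j\xi) > 0$. Hence $\int_\Gamma \theta_c < 0$.

If $S'$ contains the output end, with limit a $k$-chord $z$, then this end contributes $-k(r(z)^2 - c) < 0$ to Stokes' formula. Finally, $\alpha$ restricts to zero on $\partial S \cap S'$. Therefore
\[
0 \leq \int_{S'} d\theta_c \leq \int_\Gamma \theta_c + \int_{\partial S \cap S'} u^*\lambda < \int_{\partial S \cap S'} u^*\lambda .
\]
The last integral is the one in the statement, since $\lambda$ vanishes on $K$ and $L$ between the radii $\rho$ and $\rho'$.
\end{proof}

For $\rho > 1$ the integral vanishes, so a curve whose input has radius less than $\rho$ stays in $\{r \leq \rho\}$. Together with \eqref{eq:action}, this gives Gromov compactness for all the equations we use. For $\rho = \epsilon$ we obtain the fact on which the proof turns:

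\begin{cor} \label{cor:dichotomy}
Let $u$ be a strip or half-disc whose input lies in $U$. Then $\ell(\out) \geq \ell(\inp)$, with equality if and only if the image of $u$ is contained in $U$.
\end{cor}

\begin{proof}
By \eqref{eq:straight}, $\lambda$ vanishes on $K \cap U$ and $L \cap U$. Only the part of $\partial S$ mapped outside $U$ therefore contributes to \eqref{eq:level}. This part is empty if $u$ stays in $U$, and its contribution is positive otherwise, by Lemma \ref{lem:escape}.
\end{proof}

\begin{example}
In $T^*S^1$, let $L$ be obtained by straightening the graph of the differential of a Morse function with two critical points. It consists of two vertical segments, joined by one arc above $U$ and one below. If $K$ is a fibre, its image under the time-$k$ flow of $X$ is a spiral, which crosses each vertical segment more and more often as $k$ grows. The crossings in $U$ have two levels, one for each segment. The spiral cuts off bigons bounded by the upper and lower arcs. These leave $U$, and they contribute a differential from the lower level to the higher one.
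\end{example}

\section{Reduction to pairs of fibres}

\subsection{Increasing the Hamiltonian}

Choose a function $w$ which decreases from $k+1$ near $s=-\infty$ to $k$ near $s=+\infty$. Rigid strips for this function define the continuation map
\[
\kappa_k \co CF_k(K,L) \to CF_{k+1}(K,L).
\]
Both complexes compute wrapped Floer cohomology, and $\kappa_k$ is a quasi-isomorphism. We recall the standard proof in Appendix \ref{sec:continuation}.

\begin{lem} \label{lem:homotopy}
A one-parameter family of half-discs satisfying \eqref{eq:alpha} and \eqref{eq:contact} defines a map $h_k \co CF_k(K,L) \to T(K,L)$ such that
\[
\cF_k - \cF_{k+1} \circ \kappa_k = \partial h_k + h_k \partial .
\]
\end{lem}

\begin{proof}
For large $\sigma$, glue the continuation strip to the input of the half-disc with form $(k+1)\beta$, using a neck of length $\sigma$. The result is a half-disc whose form $\alpha_\sigma$ satisfies \eqref{eq:alpha} and equals $k\,dt$ near the input. These conditions are convex, so the family extends to $\sigma \in [0,\infty)$ with $\alpha_0 = k\beta$. Join the almost complex structures by a generic family satisfying \eqref{eq:contact}.

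The compactified moduli spaces of pairs $(\sigma,u)$ have four types of faces: $\sigma = 0$; $\sigma = \infty$; a Floer strip breaks off at the input; a holomorphic strip breaks off at $x$ or $y$. Choose fundamental chains and evaluate along the outgoing segment, as in Section \ref{sec:linear}, to define $h_k$. If a face has a factor of positive dimension consisting of strips at the input, its image consists of degenerate cubes and vanishes. With the usual orientation conventions, the remaining faces give, respectively, $\cF_k$, $\cF_{k+1}\kappa_k$, $h_k\partial$, and the part of $\partial h_k$ which involves the connecting morphisms. The boundary of the evaluated chain is the rest of $\partial h_k$.
\end{proof}

Let $C_k(K,L)$ be the cone of $\cF_k$, that is,
\[
C_k(K,L) = CF_k(K,L)[1] \oplus T(K,L), \qquad \partial(z,\tau) = (-\partial z,\ \cF_k z + \partial \tau).
\]
By Lemma \ref{lem:homotopy}, the formula
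\[
\Phi_k(z,\tau) = (\kappa_k z,\ \tau + h_k z)
\]
defines a chain map $C_k(K,L) \to C_{k+1}(K,L)$, which is a quasi-isomorphism by the five lemma. Let $C_\infty(K,L)$ be the direct limit of these complexes. Direct limits are exact, so
\begin{equation} \label{eq:limit}
\text{$\cF_1$ is a quasi-isomorphism if and only if $C_\infty(K,L)$ is acyclic.}
\end{equation}

\subsection{Discarding the outer chords}

Fix a number $B$ which exceeds $\sup|f_K| + \sup |f_L|$ for all pairs in the collection. Call a $k$-chord \emph{low} if
\begin{equation} \label{eq:low}
\cA(z) > B - k\epsilon^2 .
\end{equation}
Since $\cA(z) \leq B - k\,r(z)^2$, every low chord lies in $U$. By \eqref{eq:action}, and because the bound in \eqref{eq:low} decreases with $k$, a Floer strip or continuation strip with low input has low output. The low chords and $T(K,L)$ therefore span subcomplexes
\[
C_k^{\low}(K,L) \subset C_k(K,L)
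\]
which are preserved by the maps $\Phi_k$.

\begin{lem} \label{lem:exhaust}
The direct limit of the complexes $C^{\low}_k(K,L)$ is $C_\infty(K,L)$.
\end{lem}

\begin{proof}
The map between the limits is injective by exactness. If $z$ is any $k$-chord, its image in $C_m(K,L)$ is the sum of an element of $T(K,L)$ and a combination of $m$-chords of action at least $\cA(z)$. These chords are low as soon as $B - m\epsilon^2 < \cA(z)$. Hence the map is surjective.
\end{proof}

\subsection{The filtration}

A low chord from $K$ to $L$ runs from $D_x$ to $D_y$ for a unique pair of points $x \in K\cap Q$ and $y \in L \cap Q$, and its level is $\ell(x,y)$. It has the same action and degree as a chord for $(D_x,D_y)$, and we give it the same orientation data in both roles. Together with \eqref{eq:target}, this gives an identification of graded groups
\begin{equation} \label{eq:splitting}
C_k^{\low}(K,L) = \bigoplus_{x \in K \cap Q,\ y \in L \cap Q} C_k^{\low}(D_x,D_y).
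\end{equation}
For $a \in \bR$, let $F^a$ be the sum of the terms with $\ell(x,y) \geq a$. This is a finite filtration, whose jumps occur in a set independent of $k$.

\begin{lem} \label{lem:graded}
The differential of $C^{\low}_k(K,L)$ and the map $\Phi_k$ preserve the filtration. For a suitable choice of fundamental chains, the maps which they induce on the associated graded are the direct sums of the corresponding maps for the pairs $(D_x,D_y)$.
\end{lem}

\begin{proof}
For the differential of $T(K,L)$, this is \eqref{eq:connecting}. The remaining components, namely the Floer differential, $\kappa_k$, $\cF_k$ and $h_k$, are defined by compactified moduli spaces of strips or half-discs with low input. All chords appearing in a broken element of such a space are low, and so lie in $U$. By Corollary \ref{cor:dichotomy} and \eqref{eq:connecting}, no component of a broken curve decreases the level. Hence the filtration is preserved.

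Now consider one of these spaces whose input and output have the same level, the input being a chord from $D_x$ to $D_y$. Every component of each of its elements preserves the level. No holomorphic strip can then break off at the ends of the outgoing segment, and by Corollary \ref{cor:dichotomy} all components lie in $U$. Each boundary segment is connected, so by \eqref{eq:straight} the segments labelled $K$ lie in $D_x$, and those labelled $L$ lie in $D_y$. The element thus belongs to the corresponding moduli space for $(D_x,D_y)$.

Conversely, the level is constant for the pair $(D_x,D_y)$. By Corollary \ref{cor:dichotomy}, every possibly broken curve for this pair with low input lies in $U$, and hence is a curve for $(K,L)$. The two compactified moduli spaces therefore coincide. Their orientations also coincide, since the linearised operators and the brane data along the curves are the same.

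It remains to choose fundamental chains. We first choose them for all pairs of fibres. For the level-preserving spaces with low input, we use the chains of the identical spaces for $(D_x,D_y)$. The faces of such a space are products of spaces of the same kind, so these chains satisfy the required boundary relations. The induction on dimension then supplies chains for all the other spaces. With this choice, the level-preserving components of all our maps are those for the pairs $(D_x,D_y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:faithful}]
Make the isotopies and choices of Section \ref{sec:setup}, Section \ref{sec:moduli} and Lemma \ref{lem:graded}, and let $K$ and $L$ be any two of the objects. Take the direct limit over $k$ in Lemma \ref{lem:graded}, and apply Lemma \ref{lem:exhaust} both to $(K,L)$ and to the pairs $(D_x,D_y)$. We obtain a finite filtration of $C_\infty(K,L)$ with
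\[
\gr C_\infty(K,L) \cong \bigoplus_{x \in K \cap Q,\ y \in L \cap Q} C_\infty(D_x,D_y).
\]
Each summand is acyclic by Lemma \ref{lem:fibres} and \eqref{eq:limit}. Hence $C_\infty(K,L)$ is acyclic, and \eqref{eq:limit} shows that $\cF_1 \co CW^*_b(K,L) \to T(K,L)$ is a quasi-isomorphism.
\end{proof}

\appendix

\section{Continuation between quadratic Hamiltonians} \label{sec:continuation}

For completeness, we include the usual comparison with Hamiltonians that are linear at infinity; compare \cite{ritter}.

\begin{lem}
The map $\kappa_k$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Let $R>1$ be a number which is not the radius of a $k$-chord or a $(k+1)$-chord. Choose a convex function $G_R \leq H$ of $r$ which agrees with $H$ on a neighbourhood of $\{r \leq R\}$, and becomes linear so soon afterwards that $kG_R$ and $(k+1)G_R$ have no chords of radius at least $R$. We let $R$ run through a sequence tending to infinity along which the functions $G_R$ increase.

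The proof of Lemma \ref{lem:escape} with $\rho = R$ applies equally to $G_R$ and to monotone homotopies from $G_R$ to $G_{R'}$ for $R<R'$. Indeed, these Hamiltonians are non-negative and agree with $H$ near $r=R$ and near the output, and a monotone homotopy only adds a non-negative term to \eqref{eq:positive}. All the corresponding strips with input of radius less than $R$ thus stay in $\{r \leq R\}$.

It follows, for $m = k$ or $k+1$, that the chords of radius less than $R$ span a subcomplex of $CF_m(K,L)$ equal to the Floer complex of $mG_R$. The inclusions between these subcomplexes are continuation maps, and $\kappa_k$ restricts to the continuation map from $kG_R$ to $(k+1)G_R$. On cohomology, $\kappa_k$ is therefore the natural map
\[
\varinjlim_R HF^*(K,L;kG_R) \longrightarrow \varinjlim_R HF^*(K,L;(k+1)G_R).
\]
The Floer cohomology groups of Hamiltonians linear at infinity form a direct system under continuation, ordered by slope. In both sequences above the slopes tend to infinity. Both are therefore cofinal, and the map is an isomorphism.
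\end{proof}

\begin{thebibliography}{99}

\bibitem{AbS}
A.~Abbondandolo and M.~Schwarz, \emph{On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. \textbf{59} (2006), 254--316; corrigendum, \textbf{67} (2014), 670--691.

\bibitem{criterion}
M.~Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{112} (2010), 191--240.

\bibitem{fibre}
M.~Abouzaid, \emph{A cotangent fibre generates the Fukaya category}, Adv. Math. \textbf{228} (2011), 894--939; arXiv:1003.4449.

\bibitem{loops}
M.~Abouzaid, \emph{On the wrapped Fukaya category and based loops}, J. Symplectic Geom. \textbf{10} (2012), 27--79; arXiv:0907.5606.

\bibitem{AS}
M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. \textbf{14} (2010), 627--718.

\bibitem{BC}
J.-F.~Barraud and O.~Cornea, \emph{Lagrangian intersections and the Serre spectral sequence}, Ann. of Math. (2) \textbf{166} (2007), 657--722.

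\bibitem{CDGG}
B.~Chantraine, G.~Dimitroglou Rizell, P.~Ghiggini and R.~Golovko, \emph{Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{57} (2024), 1--85; arXiv:1712.09126.

\bibitem{FSS}
K.~Fukaya, P.~Seidel and I.~Smith, \emph{The symplectic geometry of cotangent bundles from a categorical viewpoint}, Homological mirror symmetry, Lecture Notes in Phys. \textbf{757}, Springer, 2009, 1--26; arXiv:0705.3450.

\bibitem{GPS}
S.~Ganatra, J.~Pardon and V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. \textbf{37} (2024), 499--635; arXiv:1809.03427.

\bibitem{gao}
Y.~Gao, \emph{Lagrangian correspondences and the generalized Viterbo restriction functor}, arXiv:2011.05536.

\bibitem{ritter}
A.~F.~Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. \textbf{6} (2013), 391--489.

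\bibitem{seidel}
P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2008.

\bibitem{viterbo}
C.~Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. \textbf{9} (1999), 985--1033.

\end{thebibliography}

\end{document}
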